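\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Linearizable characteristic webs:\\ a short proof of the decoupling theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agafonov, Ferapontov and Novikov proved that a system in Riemann invariants with $n\geq 4$ components has a linearizable characteristic web on every solution if and only if a reciprocal transformation splits it into Hopf equations. We give a short self-contained proof. In place of expanding the nonlinear linearizability equations, we apply one linear condition on a $2\times 2$ matrix to two test solutions. All $n\geq 4$ are treated at once, and every calculation is displayed.
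\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the diagonal quasilinear system
\begin{equation}\label{sys}
R^i_t=\lambda^i(R)R^i_x, \qquad i=1,\dots,n,
\end{equation}
whose speeds $\lambda^i$ are smooth and pairwise distinct. We work locally throughout, and sum over indices only where a sum is written. We begin with the terminology.

\medskip
\noindent{\bf Semi-Hamiltonian property}. Put $\partial_j=\partial/\partial R^j$ and
$$
a_{ij}=\frac{\partial_j\lambda^i}{\lambda^j-\lambda^i},\qquad i\neq j.
$$
The system is {\it semi-Hamiltonian} when $\partial_ka_{ij}=\partial_ja_{ik}$ for all distinct $i,j,k$. This is Tsarev's integrability condition \cite{Tsarev}.

\medskip
\noindent{\bf Reciprocal transformations}. Let $A,B,M,N$ be functions of $R$, with $MB-AN\neq0$, such that the forms
\begin{equation}\label{rec}
d\tilde t=M\,dt+N\,dx,\qquad d\tilde x=A\,dt+B\,dx
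\end{equation}
are closed on all solutions. Passing to the variables $\tilde t,\tilde x$ is a {\it reciprocal transformation}. It preserves the form of (\ref{sys}), with new speeds $\tilde\lambda^i=(\lambda^iB-A)/(M-\lambda^iN)$. If each $\tilde\lambda^i$ is a function of $R^i$ alone, possibly a constant, the new system consists of {\it uncoupled Hopf equations}.

\medskip
\noindent{\bf Characteristic webs}. On a solution, the equations $dx+\lambda^i dt=0$ define $n$ foliations of the $(t,x)$-plane, which make up the {\it characteristic web}. The function $R^i$ is constant along the leaves of the $i$-th foliation. A web is {\it linearizable} if near each point there are coordinates in which all its leaves are straight, and {\it parallelizable} if the leaves of each foliation can also be made parallel.

\medskip
Ferapontov \cite{Fer1,Fer2} showed that the characteristic webs of all solutions are parallelizable exactly when a reciprocal transformation makes the speeds constant. The corresponding result for linearizable webs, Theorem \ref{main} below, is due to Agafonov, Ferapontov and Novikov \cite{AFN}. Its difficult part is to derive constraints on the speeds from linearizability. In \cite{AFN} this is done for $n=4$ by solving for the four unknown functions in H\'enaut's criterion \cite{Henaut}, substituting them into two nonlinear second-order PDEs, and expanding in the twelve variables $R^i_x,R^i_{xx},R^i_{xxx}$. The coefficients, which are not displayed there, are then combined with derivatives of the first-order relations to give the constraints. Finally, $n>4$ is reduced to $n=4$.

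Our aim is a proof that needs neither the criterion nor the expansion. The key point is that the matrix of 1-forms which appears in the answer is itself, on every solution, a torsion-free connection having the characteristics as geodesics. We choose solutions on which its curvature vanishes at the origin. Linearizability then becomes a {\it linear algebraic} condition on the leading Taylor term of the curvature (Proposition \ref{key}). Initial data $x^3$ in one component, and $x^2$ in two components, give all the constraints.

The elementary implications below are those of \cite{AFN}, put in matrix form. Freezing some of the components is also a device of that paper, and our two test solutions detect the same monomials, $R^j_{xxx}$ and $R^j_{xx}R^k_x$, as are inspected there. The only results used without proof are the Frobenius theorem and the existence of a local smooth solution of (\ref{sys}) with given smooth data at $t=0$ \cite{RY}.

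\section{Linearizable webs and curvature}

The description of linearizable webs by projectively flat connections is classical, see \cite{BB,Henaut,AGL,GL,Pirio}. We need only one consequence of it, which we prove from the definitions.

Let $e$ be the row $(dt,dx)$. To a foliation $dx+\lambda\,dt=0$ we attach a vector field, a row and a column,
$$
V=\partial_t-\lambda\partial_x,\qquad v=(1,-\lambda),\qquad \xi=\binom{\lambda}{1},
$$
so that $e(V)=v$, $\ v\xi=0$ and $e\xi=dx+\lambda\,dt$. A {\it connection} is a $2\times2$ matrix $\omega$ of 1-forms, and its {\it curvature} is $\Omega=d\omega-\omega\wedge\omega$. It is {\it torsion-free} if $e\wedge\omega=0$. The foliation is {\it geodesic} for $\omega$ if $V(\xi)-\omega(V)\xi$ is a multiple of $\xi$, that is, if
\begin{equation}\label{geo}
V(\lambda)=v\,\omega(V)\,\xi .
\end{equation}
We write $O(m)$ for terms whose coefficients vanish to order at least $m$ at $t=x=0$.

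\begin{proposition}\label{key}
Let $\omega$ be a torsion-free connection with four geodesic foliations that form a linearizable web. Suppose that
$$
\Omega=\big(\rho K+O(m+1)\big)\,dt\wedge dx,
$$
where $K$ is a constant matrix and $\rho(t,x)$ is a homogeneous polynomial of degree $m\geq1$. Then
\begin{equation}\label{test}
\Big(K-\tfrac13(\tr K)I\Big)\binom{\rho_t}{\rho_x}\equiv0 .
\end{equation}
\end{proposition}

\centerline{\bf Proof:}
\medskip

Take linearizing coordinates $\tilde t,\tilde x$, write $(d\tilde t,d\tilde x)=eJ$, and put $\tilde\omega=dJ\,J^{-1}$. This connection has zero curvature, and is torsion-free because $d(eJ)=0$. The leaves of a foliation are straight in the new coordinates when the direction of $J^{-1}\xi$ is constant along them. Since $V(J^{-1}\xi)=J^{-1}(V(\xi)-\tilde\omega(V)\xi)$, our four foliations are geodesic for $\tilde\omega$ as well.

Let $\delta=\tilde\omega-\omega$. For a vector $Y$ with components $y=e(Y)$, the row $y\,\delta(Y)=(Q_1,Q_2)$ is a pair of quadratic forms in $y$. By (\ref{geo}), the cubic form $y_1Q_2-y_2Q_1$ vanishes in four distinct directions, so it is zero. Hence $y\,\delta(Y)=2\alpha(Y)y$ for a 1-form $\alpha=eu$, where $u$ is a column of functions. As $e\wedge\delta=0$, the expression $e(Y)\delta(Z)$ is symmetric in $Y,Z$, and polarization gives
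$$
\tilde\omega=\omega+\alpha I+ue .
$$
Since $e\wedge\omega=0$, we have $\tilde\omega\wedge\tilde\omega=\omega\wedge\omega+(\omega u+u\alpha)\wedge e$. The equation $d\tilde\omega=\tilde\omega\wedge\tilde\omega$ therefore reads
\begin{equation}\label{flat}
\Omega+d\alpha\,I+\sigma\wedge e=0,\qquad\text{where}\quad \sigma=du-\omega u-u\alpha .
\end{equation}
Now $\tr(\sigma\wedge e)=-e\wedge\sigma=-e\wedge du=d\alpha$, so the trace of (\ref{flat}) is $\tr\Omega+3\,d\alpha=0$. Thus
\begin{equation}\label{sigma}
\sigma\wedge e=-\Omega+\tfrac13(\tr\Omega)I .
\end{equation}
Next, differentiate $\sigma$, substitute $du=\sigma+\omega u+u\alpha$, and use (\ref{flat}):
\begin{equation}\label{closed}
\begin{aligned}
d\sigma&=-(d\omega)u+\omega\wedge du-du\wedge\alpha-u\,d\alpha\\
&=\omega\wedge\sigma-(\Omega+d\alpha\,I+\sigma\wedge e)u=\omega\wedge\sigma .
\end{aligned}
\end{equation}

The entries of $\sigma\wedge e$ are, up to sign, the coefficients of $\sigma$. So (\ref{sigma}) gives $\sigma=\rho\tau+O(m+1)$, where $\tau$ is the column of constant 1-forms defined by
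$$
\tau\wedge e=-\big(K-\tfrac13(\tr K)I\big)\,dt\wedge dx .
$$
The terms of degree $m-1$ in (\ref{closed}) give $\tau\wedge d\rho=0$. Since $d\rho=e\binom{\rho_t}{\rho_x}$, this is (\ref{test}).
\hfill$\Box$

\bigskip
\noindent{\bf Remark.} Formulas (\ref{flat})--(\ref{closed}) and the expression for $\tilde\omega$ belong to classical projective geometry \cite{Weyl,Cartan}. Up to sign conventions, $\sigma$ is the projective Schouten tensor and (\ref{closed}) is Liouville's condition of projective flatness \cite{Liouville}.

\section{Systems with linearizable characteristics ($n\geq4$)}

\begin{theorem}[Agafonov, Ferapontov, Novikov \cite{AFN}]\label{main}
Let $n\geq4$. Then the three properties below are equivalent.

\smallskip
\noindent (a) The characteristic web of every solution of (\ref{sys}) is linearizable.

\smallskip
\noindent (b) Some reciprocal transformation takes (\ref{sys}) to $n$ uncoupled Hopf equations.

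\smallskip
\noindent (c) The speeds obey two sets of constraints:
\begin{itemize}
\item For all distinct $i,j,k,l$,
\begin{equation}\label{first}
a_{ij}(\lambda^k-\lambda^l)+a_{kj}(\lambda^l-\lambda^i)+a_{lj}(\lambda^i-\lambda^k)=0 .
\end{equation}
Equivalently, there are functions $p_j,q_j$ with $a_{ij}=p_j\lambda^i+q_j$ for all $i\neq j$.
\item The matrix
\begin{equation}\label{omega}
\omega=\sum_{j=1}^n\begin{pmatrix}p_j\lambda^j&q_j\lambda^j\\ p_j&q_j\end{pmatrix}dR^j
\end{equation}
satisfies the $gl(2)$ structure equations $d\omega=\omega\wedge\omega$. Equivalently, $\partial_jp_i=a_{ij}p_i$ and $\partial_jq_i=a_{ij}q_i$ for all $i\neq j$.
\end{itemize}
Every system with these properties is semi-Hamiltonian.
\end{theorem}

\centerline{\bf Proof:}
\medskip

Let $V_i,v_i,\xi_i$ correspond to $\lambda=\lambda^i$. Then
\begin{equation}\label{xi}
v_i\xi_j=\lambda^j-\lambda^i,\qquad \partial_j\xi_i=a_{ij}(\xi_j-\xi_i)\quad(i\neq j).
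\end{equation}
Relations (\ref{first}) say that for fixed $j$ the points $(\lambda^i,a_{ij})$, $i\neq j$, lie on a line. In other words, $a_{ij}=w_j\xi_i$ for a unique row $w_j=(p_j,q_j)$. In this notation $\omega=\sum_j\xi_jw_j\,dR^j$, and $d\omega-\omega\wedge\omega=\sum_{j<k}\Omega_{jk}\,dR^j\wedge dR^k$, where by (\ref{xi})
$$
\begin{aligned}
\Omega_{jk}&=\partial_j(\xi_kw_k)-\partial_k(\xi_jw_j)-a_{kj}\xi_jw_k+a_{jk}\xi_kw_j\\
&=\xi_k(\partial_jw_k-a_{kj}w_k)-\xi_j(\partial_kw_j-a_{jk}w_j).
\end{aligned}
$$
The columns $\xi_j,\xi_k$ are independent, so the two forms of the second constraint in (c) agree.

\medskip
\noindent{\bf (b) $\iff$ (c).} Write (\ref{rec}) as $(d\tilde t,d\tilde x)=eU$, with $U(R)$ invertible. On a solution,
$$
d(eU)=-\sum_jR^j_x\,v_j\,\partial_jU\;dt\wedge dx,
$$
and $R$, $R_x$ can be prescribed freely at a point. Hence $U$ defines a reciprocal transformation exactly when $v_j\partial_jU=0$ for all $j$, that is, when $\partial_jU=\xi_jw_jU$ for some rows $w_j$. The column $U^{-1}\xi_i$ is proportional to $\binom{\tilde\lambda^i}{1}$, and for $j\neq i$
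$$
\partial_j(U^{-1}\xi_i)=(a_{ij}-w_j\xi_i)\,U^{-1}\xi_j-a_{ij}\,U^{-1}\xi_i .
$$
So $\partial_j\tilde\lambda^i=0$ if and only if $a_{ij}=w_j\xi_i$. Thus (b) means that (\ref{first}) holds and that $dU=\omega U$ has an invertible solution. By the Frobenius theorem, such a solution exists if and only if $d\omega=\omega\wedge\omega$. Choosing $U=I$ at the base point keeps the new speeds finite.

\medskip
\noindent{\bf (b) $\implies$ (a).} On any solution, $\tilde t,\tilde x$ are local coordinates. The slope $\tilde\lambda^i(R^i)$ is constant along each $i$-th characteristic, so the characteristics are straight in these coordinates.

\medskip
\noindent{\bf (a) $\implies$ (c).} On a solution we have $dR^j=R^j_x\,e\xi_j$ and $V_i(R^j)=(\lambda^j-\lambda^i)R^j_x$. It follows that for arbitrary rows $w_j$ the connection $\omega=\sum_j\xi_jw_j\,dR^j$ is torsion-free, and that the two sides of (\ref{geo}) are
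\begin{equation}\label{sides}
\begin{aligned}
V_i(\lambda^i)&=\sum_{j\neq i}a_{ij}\,(\lambda^j-\lambda^i)^2R^j_x,\\
v_i\,\omega(V_i)\,\xi_i&=\sum_{j\neq i}(w_j\xi_i)\,(\lambda^j-\lambda^i)^2R^j_x .
\end{aligned}
\end{equation}
Fix any point $R_0$ and put $\ell_j=x+\lambda^j(R_0)t$. We use solutions with $R(0,0)=R_0$. The $j$-th characteristic through $(t,x)$ meets the axis $t=0$ at the point $\ell_j+O(2)$. Therefore a component with initial data $R^j_0+x^m$ equals $R^j_0+\ell_j^m+O(m+1)$, while a component with constant data stays constant.

\smallskip
{\it First test: one wave.} Fix distinct $i,j,k,l$. By quadratic interpolation at the nodes $\lambda^i,\lambda^k,\lambda^l$, there are unique functions $p,q,c$ of $R$ such that
\begin{equation}\label{interp}
a_{sj}(\lambda^s-\lambda^j)=(p\lambda^s+q)(\lambda^s-\lambda^j)+c,\qquad s=i,k,l.
\end{equation}
To prove (\ref{first}) it is enough to show that $c=0$. Take the solution with initial data $R^j=R^j_0+x^3$ and all other components constant. On it, consider the connection
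$$
\omega'=\xi_j\,(p,q)\,dR^j+c\,R^j_x\binom10v_j\,dt .
$$
Both terms are torsion-free. The second adds $c\,(\lambda^s-\lambda^j)R^j_x$ to the right-hand side of (\ref{geo}) for the $s$-th foliation. So, by (\ref{sides}) and (\ref{interp}), the foliations $i,k,l$ are geodesic for $\omega'$. The $j$-th is geodesic too, because for it both sides of (\ref{geo}) vanish.

The first term of $\omega'$ is closed, since its coefficients depend only on $R^j$. Moreover, $R^j_x=3\ell_j^2+O(3)$, so $\omega'\wedge\omega'=O(4)$. The curvature of $\omega'$ is thus
$$
\big(\ell_jK+O(2)\big)\,dt\wedge dx,\qquad K=-6c\binom10v_j\quad\text{evaluated at }R_0 .
$$
Here $K\xi_j=0$ and $\tr K=-6c$, and the gradient of $\ell_j$ is $\xi_j$, all at $R_0$. Condition (\ref{test}) becomes $2c\,\xi_j=0$, so $c(R_0)=0$. As $R_0$ is arbitrary, (\ref{first}) holds identically.

\smallskip
{\it Second test: two waves.} We now have $a_{ij}=w_j\xi_i$. By (\ref{sides}), on every solution all characteristics are geodesic for the connection (\ref{omega}). Fix $j<k$, and take initial data $R^j=R^j_0+x^2$, $R^k=R^k_0+x^2$, with the other components constant. The curvature is
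$$
\Omega_{jk}\,dR^j\wedge dR^k=\big(\ell_j\ell_kK+O(3)\big)\,dt\wedge dx,\qquad K=4(\lambda^j-\lambda^k)\,\Omega_{jk}\ \text{ at }R_0 .
$$
The gradient of $\ell_j\ell_k$ is $\ell_k\xi_j(R_0)+\ell_j\xi_k(R_0)$, and its values fill the plane. Hence (\ref{test}) gives $K=\frac13(\tr K)I$. Taking the trace, we get $\tr K=0$, and so $K=0$. Thus every $\Omega_{jk}$ vanishes at every point, which proves (c).

\medskip
\noindent{\bf Semi-Hamiltonian property.} For distinct $i,j,k$, (c) and (\ref{xi}) give
$$
\partial_ka_{ij}=(\partial_kw_j)\xi_i+w_j\,\partial_k\xi_i=a_{ij}a_{jk}+a_{ik}a_{kj}-a_{ij}a_{ik},
$$
which is symmetric in $j$ and $k$.
\hfill$\Box$

\bigskip
\noindent{\bf Remark.} The proof uses less than (a). It suffices that, for each $R_0$, the 4-subwebs of the $n(n+1)/2$ test solutions be linearizable near the origin. In particular, whenever (c) fails, one of these solutions has a non-linearizable web.

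\bigskip
\noindent{\bf Example.} For the semi-Hamiltonian system with $\lambda^i=\sum_{s\neq i}R^s$, discussed for instance in \cite{FP}, equation (\ref{interp}) gives $p=q=0$ and $c=-1$. So for $n\geq4$ the travelling wave $R^j=R^j_0+\ell_j^3$, with the other components constant, has a characteristic web that is not linearizable near the origin.

\section{Concluding remarks}

The hypothesis $n\geq4$ enters through the fact that a binary cubic with four distinct roots is zero. With only three foliations, the difference $\tilde\omega-\omega$ in Proposition \ref{key} contains one more unknown function. The argument above therefore does not settle the implication (a) $\implies$ (c) for $n=3$, which is conjectured in \cite{AFN}.

\end{document}
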